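\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\PR}{\mathbb{P}^{\pm}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title{From Weak to Strong Testing by Extrapolating the Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit weak detection in the spiked Wigner model below the BBP transition. Nagda and Wein (2026) proved that a test whose error tradeoff beats that of linear spectral statistics can be converted into a test with vanishing errors at any larger signal-to-noise ratio. We give a short proof of their theorem. It also lowers the cost of the conversion from a super-polynomial factor to polylogarithmically many calls to the given test.

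The proof uses neither the low-degree likelihood ratio nor the spectrum. It compares the given prior with the Rademacher prior. The two models are close in total variation when the signal is very weak, and Lagrange extrapolation of the Gaussian noise operator carries the comparison to stronger signals. The final amplification adapts two ideas of Nagda and Wein.
\end{abstract}

\tableofcontents

\newpage

\section{Introduction}

Suppose we see one sample and must say whether it came from a null distribution $\QQ$ or a planted distribution $\PP$. A \emph{test} is a possibly randomized algorithm $A$ with output in $\{0,1\}$. Its \emph{size} is $\QQ(A=1)$ and its \emph{power} is $\PP(A=1)$. How much power can an efficient test of a given size have? For the spiked Wigner model, Nagda and Wein~\cite{NW} reduced this question to the coarser one of whether size $o(1)$ and power $1-o(1)$ can be achieved efficiently. This paper gives a simpler proof of their reduction.

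\subsection{Spiked Wigner and the LSS curve}

For $x\in\RR^n$ write $\bar x:=x/\|x\|$, with $\bar 0:=0$.

\begin{definition}[Spiked Wigner model]\label{def:model}
Let $\pi$ be a distribution on $\RR$ with mean $0$ and variance $1$, called the \emph{prior}.
\begin{itemize}
\item $\QQ$ is the law of an $n\times n$ GOE matrix $W$. That is, $W$ is symmetric, and its entries on and above the diagonal are independent centered Gaussians, of variance $2/n$ on the diagonal and $1/n$ above it.
\item For a signal-to-noise ratio (SNR) $\lambda\ge0$ and a fixed $x\in\RR^n$, $\PP_{\lambda,x}$ is the law of $\lambda\bar x\bar x^\top+W$. The planted law $\PP_\lambda$ is the average of $\PP_{\lambda,x}$ over $x\sim\pi^{\otimes n}$.
\end{itemize}
\end{definition}

\begin{definition}
A sequence of tests \emph{strongly distinguishes} $\PP$ and $\QQ$ if its size tends to $0$ and its power tends to $1$ as $n\to\infty$.
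\end{definition}

Above the Baik--Ben Arous--P\'ech\'e (BBP) threshold $\lambda=1$, the top eigenvalue gives a strong distinguisher. For some priors, strong distinguishers also exist for some $\lambda<1$~\cite{BMVVX,PWBM,EKJ}, but they are believed to need nearly exponential time~\cite{KWB}. The best efficient tests known for $\lambda<1$ threshold a \emph{linear spectral statistic} (LSS)~\cite{BL,CL}. At size $\alpha$ their limiting power is
\begin{equation}\label{eq:phi}
\phi_\lambda(\alpha):=1-\Phi\bigl(\Phi^{-1}(1-\alpha)-\sigma\bigr),
\qquad \sigma:=\sqrt{-\tfrac12\log(1-\lambda^2)},
\end{equation}
where $\Phi$ is the standard normal distribution function. The function $\phi_\lambda$ is called the receiver operating characteristic (ROC) curve of LSS. We prove the following.

\begin{theorem}[Main result]\label{thm:main}
Let $0<\lambda<\lambda'<1$, $\alpha\in[0,1]$ and $\eps>0$ be constants, and let $\pi$ be a fixed, finitely supported prior. Let $A$ be a test with runtime $T=T_n$ such that, for all large $n$,
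\[
\QQ(A=1)\le\alpha\qquad\text{and}\qquad\PP_\lambda(A=1)\ge\phi_\lambda(\alpha)+\eps .
\]
Then some test with runtime $(\log n)^{O(1)}\cdot(T+n^2)$ strongly distinguishes $\PP_{\lambda'}$ and $\QQ$. This test calls $A$ as a black box and otherwise depends only on $\lambda,\lambda',\pi$.
\end{theorem}

The main theorem of~\cite{NW} has the same hypotheses and gives runtime $n^{O(d)}\cdot T$ for an arbitrary sequence $d=d_n\to\infty$, so it follows from Theorem~\ref{thm:main}. The smaller overhead means that polynomial time is preserved. To conclude that no polynomial-time test beats LSS, it now suffices to assume that strong detection below the BBP threshold is impossible in polynomial time.

\subsection{Comparison with the Rademacher prior}

Let $\PR_\lambda$ be the planted law for the Rademacher prior, which is uniform on $\{\pm1\}$. We deduce Theorem~\ref{thm:main} from a statement in which no ROC curve appears.

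\begin{theorem}[Distinguishing two priors gives strong detection]\label{thm:compare}
Let $\lambda,\lambda',\eps,\pi$ be as above. Let $A$ be a test with runtime $T$ such that, for all large $n$,
\begin{equation}\label{eq:gap}
\bigl|\PP_\lambda(A=1)-\PR_\lambda(A=1)\bigr|\ge\eps .
\end{equation}
Then the conclusion of Theorem~\ref{thm:main} holds.
\end{theorem}

Informally, wherever strong detection is hard, efficient algorithms cannot tell the prior $\pi$ from the Rademacher prior.

\subsection{Proof overview}

Throughout the paper we set
\[
\rho:=\sqrt{\lambda/\lambda'},\qquad \lambda'':=\rho\lambda',\qquad\text{so that}\qquad\lambda=\rho\lambda''.
\]
Let $f$ be the acceptance probability of $A$. Let $U_r$ be the Gaussian noise operator, which has the effect of multiplying the SNR by $r$.

\paragraph{Step 1: from ROC to a gap between priors.}
For the Rademacher prior no test beats $\phi_\lambda$, whatever its runtime. This follows from a classical limit theorem of Aizenman, Lebowitz and Ruelle~\cite{ALR}. A test that beats $\phi_\lambda$ for $\pi$ therefore has a gap as in~\eqref{eq:gap}.

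\paragraph{Step 2: from the gap to a score.}
This is the main new step. For any constant $p$, we find coefficients $c_j$ and small numbers $r_j$, not depending on $f$, such that the score
\[
\mu:=U_\rho f-\sum_j c_jU_{r_j}f
\]
is tiny in $L^p(\QQ)$. Now compare the means of $\mu$ under $\PP_{\lambda''}$ and $\PR_{\lambda''}$. The term $U_\rho f$ contributes the gap~\eqref{eq:gap}. The other terms contribute $o(1)$, because they run $A$ at an SNR so small that the two priors are statistically indistinguishable. The mean under $\PR_{\lambda''}$ is itself $o(1)$, by Cauchy--Schwarz. Hence $\EE_{\PP_{\lambda''}}|\mu|\ge\eps-o(1)$.

\paragraph{Step 3: from a large mean to high probability.}
The final test thresholds $U_\rho(\mu^p)$ for a large even $p$. Under $\QQ$ this statistic is tiny by Markov's inequality. Under $\PP_{\lambda'}$, reverse hypercontractivity shows that it is rarely much smaller than $(\EE_{\PP_{\lambda''}}|\mu|)^p$. Because we may take $p$ large, we need no upper bound on any moment of $\mu$ under the planted law.

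\subsection{Relation to prior work}

\paragraph{Comparison to Nagda--Wein~\cite{NW}.}
Theirs is the only earlier proof that we know. It begins by turning $A$ into a score that outperforms the low-degree likelihood ratio. That step rests on the central limit theorem for LSS and on two results of Moitra and Wein~\cite{MW}. It then estimates and subtracts the low-degree Hermite part of the score, which costs the factor $n^{O(d)}$. The Paley--Zygmund inequality gives a one-sided test, which is then boosted by a large-set expansion lemma. To apply Paley--Zygmund, they compare the planted and null norms of all low-degree polynomials, by an enumeration of multigraphs~\cite[Appendix~A]{NW}.

Our proof dispenses with everything in this list except the ideas behind large-set expansion. Those we borrow in Step~3: reverse hypercontractivity for a fixed spike, and a second moment argument that transfers permutation-invariant events between spikes. Lemma~\ref{lem:transfer} is a version of their transfer claim~\cite[Appendix~B]{NW}. We prove it in full by their strategy, shortened by using independent blocks and unit vectors. The use of two noise steps, through the intermediate SNR $\lambda''$, is also theirs.

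\paragraph{Comparison to Moitra--Wein~\cite{MW} and Nagda--Raghavendra~\cite{NR}.}
Moitra and Wein posed the problem of finding the best efficient ROC curve, and solved it under a strengthened low-degree conjecture. They also state and reprove the known fact in our Step~1. Nagda and Raghavendra, working on planted clique, had the idea of subtracting part of a test so that the noisy remainder is small under the null but keeps a large planted mean. They subtract a low-degree projection, as does~\cite{NW}. We subtract very noisy copies of the test itself.

\paragraph{Other sources.}
The extrapolation in Step~2 is an elementary, quantitative counterpart of Stein's theorem that symmetric Markov semigroups are analytic on $L^p$~\cite{Stein}. Like Stein, we interpolate from a bound in $L^2$, and our sequence of short steps imitates the usual method of analytic continuation. Extrapolating in a noise rate is also familiar from quantum error mitigation~\cite{TBG}. The comparison at small SNR is a standard second moment calculation~\cite{BMVVX,PWBM}. Choo, Han and Lee~\cite{CHL} also compare general priors with the Rademacher prior in $L^2$, in the regime where strong detection is statistically impossible.

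\subsection{Discussion and future directions}

The paper~\cite{NW} contains a second result, a computational Neyman--Pearson lemma for additive Gaussian models that satisfy certain structural hypotheses. We do not treat that result here.

We use the finite support of $\pi$ only in Step~3, while Steps~1 and~2 work for any bounded prior. It would be interesting to remove the assumption. Lemma~\ref{lem:extrap} does not involve the planted law, so it may also be useful for comparing other pairs of Gaussian models that agree at small SNR.

\subsection{Organization}

Section~\ref{sec:background} fixes notation and states the results we quote. Section~\ref{sec:steps} carries out the three steps, and Section~\ref{sec:test} assembles the test. Two second moment calculations appear in Appendices~\ref{app:small} and~\ref{app:transfer}.

\section{Notation and Background}\label{sec:background}

Beyond textbook tools (Hermite expansions, Lagrange interpolation, and the Hoeffding and Berry--Esseen inequalities), we quote only Propositions~\ref{prop:rev} and~\ref{prop:alr} below.

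\subsection{Conventions and model of computation}

Implied constants may depend on the fixed parameters, but not on $n$ or on the accuracy parameter $\delta$. As in~\cite{NW}, algorithms perform exact real arithmetic, evaluate standard functions, draw exact Gaussian samples, and may have constants hard-coded.

All functions of a symmetric matrix are assumed measurable. We write $\|g\|_q:=(\EE_\QQ|g|^q)^{1/q}$ for $q>0$, and $\langle M,M'\rangle:=\Tr(MM')$ for symmetric matrices. A function or event is \emph{invariant} if it is unchanged when one permutation is applied to both the rows and the columns. The letter $G$ denotes a standard normal variable.

\subsection{Gaussian space and the noise operator}

After a rescaling of coordinates, $\QQ$ is a standard Gaussian measure, so the theory in~\cite[Chapter~11]{OD} applies to it. For $r\in[0,1]$ let
\[
N_r(Y):=rY+\sqrt{1-r^2}\,W,\qquad U_rg(Y):=\EE_W\,g(N_r(Y)),
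\]
where $W\sim\QQ$ is drawn afresh each time $N_r$ is used. The operator $U_r$ preserves invariance. Since $N_r$ scales the signal by $r$ and preserves the law of the noise,
\begin{equation}\label{eq:snr}
\EE_\QQ\,U_rg=\EE_\QQ\,g,\qquad
\EE_{\PP_t}U_rg=\EE_{\PP_{rt}}\,g,\qquad
\EE_{\PR_t}U_rg=\EE_{\PR_{rt}}\,g
\end{equation}
for bounded $g$. Each $g\in L^2(\QQ)$ is an orthogonal sum $\sum_{m\ge0}g_m$ of its Hermite components, and
\begin{equation}\label{eq:hermite}
U_rg=\sum_{m\ge0}r^mg_m .
\end{equation}

\begin{proposition}[Reverse hypercontractivity~\cite{Borell}; see also {\cite[Theorem~1]{CDP}}]\label{prop:rev}
For $\rho\in(0,1)$ and bounded functions $g,h\ge0$,
\[
\EE_\QQ[g\cdot U_\rho h]\ge\|g\|_{1-\rho}\,\|h\|_{1-\rho}.
\]
\end{proposition}

\subsection{Likelihood ratios}

For a fixed symmetric matrix $M$, the law of $M+W$ has density $\ell_M(Y)=\exp(\frac n2\langle M,Y\rangle-\frac n4\langle M,M\rangle)$ with respect to $\QQ$. Since $\EE_\QQ\,\ell_{M+M'}=1$,
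\begin{equation}\label{eq:second}
\EE_\QQ[\ell_M\,\ell_{M'}]=\exp\bigl(\tfrac n2\langle M,M'\rangle\bigr).
\end{equation}
Write $L_t:=d\PP_t/d\QQ$ and $L^\pm_t:=d\PR_t/d\QQ$. If $t<1$ and $x,x'$ are independent and uniform on $\{\pm1\}^n$, then
\begin{equation}\label{eq:rad-norm}
\|L_t^\pm\|_2^2=\EE\,e^{t^2\langle x,x'\rangle^2/(2n)}
=\EE\cosh^n(tG/\sqrt n)\le\EE\,e^{t^2G^2/2}=(1-t^2)^{-1/2}.
\end{equation}

The next result concerns the Sherrington--Kirkpatrick model at high temperature. It involves neither $\pi$ nor any algorithm, and Theorem~\ref{thm:compare} does not depend on it.

\begin{proposition}[{\cite[Proposition~2.2]{ALR}}; see also~\cite{CN}]\label{prop:alr}
Fix $\lambda\in(0,1)$. For independent standard normals $(g_{ij})_{i<j}$, let
\[
Z_n:=2^{-n}\sum_{x\in\{\pm1\}^n}\exp\Bigl(\frac{\lambda}{\sqrt n}\sum_{i<j}g_{ij}x_ix_j\Bigr).
\]
Then $\log(Z_n/\EE Z_n)$ converges in law to $\cN(-v/2,v)$, where $v=-\frac12\log(1-\lambda^2)-\frac12\lambda^2$.
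\end{proposition}

\section{Reduction Proofs}\label{sec:steps}

\subsection{From ROC to a gap between priors}

The following fact is known~\cite{EKJ,MW}. We recall how it follows from Proposition~\ref{prop:alr}.

\begin{lemma}[ROC bound for the Rademacher prior]\label{lem:roc}
Fix $\lambda\in(0,1)$ and $\alpha\in[0,1]$. If $\QQ(A=1)\le\alpha$ for all large $n$, then $\PR_\lambda(A=1)\le\phi_\lambda(\alpha)+o(1)$.
\end{lemma}

\begin{proof}
Write $L:=L^\pm_\lambda$. With $g_{ij}=\sqrt n\,Y_{ij}$,
\[
L(Y)=\frac{Z_n}{\EE Z_n}\cdot\exp\Bigl(\frac\lambda2\Tr Y-\frac{\lambda^2}4\Bigr).
\]
Under $\QQ$ the two factors are independent and $\Tr Y\sim\cN(0,2)$. So $L$ converges in law to $e^{\sigma G-\sigma^2/2}$, with $\sigma$ as in~\eqref{eq:phi}.

Suppose $\alpha\in(0,1)$, and set $z:=\Phi^{-1}(1-\alpha)$ and $\tau:=e^{\sigma z-\sigma^2/2}$. Then
\[
\PR_\lambda(A=1)\le\tau\alpha+\EE_\QQ(L-\tau)_+=\tau\alpha+1-\EE_\QQ\min\{L,\tau\}.
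\]
The last expectation tends to $\Phi(z-\sigma)+\tau\alpha$, so the right side tends to $\phi_\lambda(\alpha)$. The case $\alpha=0$ follows by letting $\alpha\downarrow0$, and the case $\alpha=1$ is trivial.
\end{proof}

\subsection{From the gap to a score}

We first show that, under the null, light noise is well approximated by a linear combination of heavy noises.

\begin{lemma}[Extrapolation]\label{lem:extrap}
Fix $p\ge2$ and $t_0,\rho\in(0,1)$. Given $\delta\in(0,1/2]$, one can compute in time $\delta^{-O(1)}$ nodes $r_1,\dots,r_J\in[0,t_0]$ and reals $c_1,\dots,c_J$, with $J+\sum_j|c_j|\le\delta^{-O(1)}$, such that
\[
\Bigl\|U_\rho f-\sum_{j=1}^Jc_jU_{r_j}f\Bigr\|_p\le\delta
\]
for every $n$ and every $[0,1]$-valued function $f$.
\end{lemma}

\begin{proof}
We go from $t_0$ to $\rho$ in steps of length $\eta:=\min\{t_0/2,\,(1-\rho)8^{-p}\}$.

\paragraph{One step.}
Let $2\eta\le r\le\rho$ and $k\ge1$. The $k$ points $s_j:=r-\eta j/k$, for integers $k<j\le2k$, lie in $[0,r-\eta]$. The Lagrange weights for extrapolating from these points to $r$ are
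\[
w_j:=\prod_{i\ne j}\frac{r-s_i}{s_j-s_i}=\prod_{i\ne j}\frac{i}{i-j},
\qquad\text{so}\qquad
|w_j|=\frac kj\binom{2k}{k}\binom{k-1}{j-k-1}.
\]
Thus $\sum_j|w_j|\le4^k2^{k-1}$, and the function $g:=U_rf-\sum_jw_jU_{s_j}f$ satisfies $|g|\le8^k$ everywhere.

For every integer $m\ge0$, the Lagrange remainder formula for $s\mapsto s^m$ gives
\[
\Bigl|r^m-\sum_jw_js_j^m\Bigr|\le\binom mk\rho^{m-k}(2\eta)^k
\le\Bigl(\frac{2\eta}{1-\rho}\Bigr)^k\le(2\cdot8^{-p})^k,
\]
where we used $\binom mk\rho^{m-k}(1-\rho)^k\le1$. By~\eqref{eq:hermite} and $\|f\|_2\le1$, it follows that $\|g\|_2\le(2\cdot8^{-p})^k$. Combining the two bounds on $g$,
\begin{equation}\label{eq:one-step}
\|g\|_p^p\le8^{k(p-1)}\|g\|_2\le4^{-k}.
\end{equation}

\paragraph{Iteration.}
We prove by induction on $\ell$ that the lemma holds with $U_r$ in place of $U_\rho$, uniformly over $0\le r\le\min\{\rho,\,t_0+\ell\eta\}$, with exponents that may depend on $\ell$. The case $\ell=\lceil1/\eta\rceil$, a constant, is what we want.

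If $r\le t_0$, use the single node $r$. This covers $\ell=0$. Otherwise $r>2\eta$, and we apply~\eqref{eq:one-step} with $k=\lceil p\log_2(1/\delta)\rceil$ to get $\|g\|_p\le\delta^2\le\delta/2$. Each $s_j$ is at most $r-\eta$. So the induction hypothesis lets us replace each $U_{s_j}f$ by a combination with nodes in $[0,t_0]$, to accuracy
\[
\delta':=\delta/(2\cdot8^k)\ge\delta^{3p+5}.
\]
The total error is at most $\delta/2+8^k\delta'=\delta$. The number of nodes, the sum of the absolute coefficients and the computing time are all $8^{O(k)}(1/\delta')^{O(1)}=\delta^{-O(1)}$.
\end{proof}

Heavy noise hides the prior, as the next lemma shows. Its proof is in Appendix~\ref{app:small}.

\begin{lemma}[The priors agree at small SNR]\label{lem:small}
There is $t_0=t_0(\pi)\in(0,1)$ such that $\|L_t-L_t^\pm\|_2=O(n^{-1/12})$, uniformly over $t\in[0,t_0]$.
\end{lemma}

Together these two lemmas produce the score.

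\begin{lemma}[Gap to score]\label{lem:score}
Fix $p\ge2$, let $n$ be large, and set $\delta:=1/\log n$. Let $r_j,c_j$ be given by Lemma~\ref{lem:extrap}, with $t_0$ from Lemma~\ref{lem:small} and with accuracy $\delta^2$. Suppose $f$ is $[0,1]$-valued and $|\EE_{\PP_\lambda}f-\EE_{\PR_\lambda}f|\ge\eps$. Then $\mu:=U_\rho f-\sum_jc_jU_{r_j}f$ satisfies
\[
\|\mu\|_p\le\delta^2\qquad\text{and}\qquad\EE_{\PP_{\lambda''}}|\mu|\ge\eps-o(1).
\]
\end{lemma}

\begin{proof}
The first bound holds by construction. For the second, let $\Delta(t):=\EE_{\PP_t}f-\EE_{\PR_t}f$, and note that $|\Delta(t)|\le\|L_t-L^\pm_t\|_2$. Since $r_j\lambda''\le t_0$, equation~\eqref{eq:snr} and Lemma~\ref{lem:small} give
\[
\EE_{\PP_{\lambda''}}\mu-\EE_{\PR_{\lambda''}}\mu
=\Delta(\lambda)-\sum_jc_j\,\Delta(r_j\lambda'')
=\Delta(\lambda)+O\bigl(\delta^{-O(1)}n^{-1/12}\bigr)
=\Delta(\lambda)+o(1).
\]
Since $\lambda''<1$, the bound~\eqref{eq:rad-norm} gives $|\EE_{\PR_{\lambda''}}\mu|\le\|L^\pm_{\lambda''}\|_2\,\|\mu\|_2=O(\delta^2)$. Hence $|\EE_{\PP_{\lambda''}}\mu|\ge\eps-o(1)$.
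\end{proof}

\subsection{From a large mean to high probability}

Proposition~\ref{prop:rev} applies to one spike at a time, so we need a way to pass between spikes. Let $\cS$ be the support of $\pi$. For $x\in\cS^n$, let $n_s(x)$ be the number of entries of $x$ equal to $s$, and put
\[
b(x):=\frac1{\sqrt n}\sum_{s\in\cS}\bigl|n_s(x)-n\pi(s)\bigr|.
\]
The following version of the transfer claim of~\cite{NW} is proved in Appendix~\ref{app:transfer}.

\begin{lemma}[Transfer between spikes]\label{lem:transfer}
There is $C=C(\pi)$ such that for all $n$, all $t\in[0,1]$, all $x,y\in\cS^n$ and every invariant event $B$,
\[
\PP_{t,y}(B)^2\le e^{C(b(x)^2+b(y)^2)}\,\PP_{t,x}(B).
\]
\end{lemma}

\begin{lemma}[Large mean to high probability]\label{lem:amplify}
There is an even integer $p=p(\lambda,\lambda',\pi)\ge2$ such that for all $n$, every bounded invariant function $\mu$ and every $\gamma>0$,
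\[
\PP_{\lambda'}\bigl(U_\rho(\mu^p)\le\gamma^p\bigr)\cdot\EE_{\PP_{\lambda''}}|\mu|\le4\gamma .
\]
\end{lemma}

\begin{proof}
For $x\sim\pi^{\otimes n}$, Hoeffding's inequality gives $\Pr(b(x)>u)\le2|\cS|e^{-2u^2/|\cS|^2}$. So there is a constant $\theta\in(0,1/2]$ such that $\EE\,e^{C\theta b(x)^2}\le2$ for all $n$. Choose an even $p\ge1/(\theta(1-\rho))$, and let $B$ be the invariant event $\{U_\rho(\mu^p)\le\gamma^p\}$.

Fix $x\in\cS^n$ and define
\[
g(W):=\mathbf 1_B(\lambda'\bar x\bar x^\top+W),\qquad h(W):=\mu(\lambda''\bar x\bar x^\top+W)^p .
\]
Because $\lambda''=\rho\lambda'$, we have $U_\rho h(W)=U_\rho(\mu^p)(\lambda'\bar x\bar x^\top+W)$, and so $g\cdot U_\rho h\le\gamma^p$ everywhere. Proposition~\ref{prop:rev} now gives
\[
\gamma^p\ge\|g\|_{1-\rho}\,\|h\|_{1-\rho}
\ge\PP_{\lambda',x}(B)^{\theta p}\,\bigl(\EE_{\PP_{\lambda'',x}}|\mu|\bigr)^p .
\]
For the first factor we used $1/(1-\rho)\le\theta p$. For the second we used Jensen's inequality and $p(1-\rho)\ge1$. Taking $p$th roots,
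\begin{equation}\label{eq:fixed-spike}
\PP_{\lambda',x}(B)^\theta\cdot\EE_{\PP_{\lambda'',x}}|\mu|\le\gamma .
\end{equation}
Since $2\theta\le1$, Lemma~\ref{lem:transfer} shows that for every $y\in\cS^n$,
\[
\PP_{\lambda',y}(B)\le\PP_{\lambda',y}(B)^{2\theta}\le e^{C\theta(b(x)^2+b(y)^2)}\,\PP_{\lambda',x}(B)^\theta .
\]
Together with~\eqref{eq:fixed-spike}, this yields
\[
\PP_{\lambda',y}(B)\cdot\EE_{\PP_{\lambda'',x}}|\mu|\le\gamma\,e^{C\theta b(x)^2}e^{C\theta b(y)^2}.
\]
Averaging over independent $x,y\sim\pi^{\otimes n}$ finishes the proof.
\end{proof}

\section{The Strong Distinguisher}\label{sec:test}

It remains to estimate $U_\rho(\mu^p)$ by sampling.

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Modify $A$ so that it first applies a uniformly random permutation to the rows and columns of its input. This adds $O(n^2)$ to the runtime and does not affect~\eqref{eq:gap}. The acceptance probability $f(Y):=\Pr(A(Y)=1\mid Y)$ is now invariant.

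Take $p$ from Lemma~\ref{lem:amplify}, and then take $\delta=1/\log n$ and $r_j,c_j,\mu$ from Lemma~\ref{lem:score}. The score $\mu$ is invariant and is bounded in absolute value by $K:=1+\sum_j|c_j|=\delta^{-O(1)}$. Put $S:=U_\rho(\mu^p)\ge0$.

\paragraph{The statistic $S$ separates the hypotheses.}
By~\eqref{eq:snr}, $\EE_\QQ S=\|\mu\|_p^p\le\delta^{2p}$. Markov's inequality, and Lemma~\ref{lem:amplify} with $\gamma=2\delta$, give
\begin{equation}\label{eq:separate}
\QQ(S>\delta^p)\le\delta^p,
\qquad
\PP_{\lambda'}(S\le4\delta^p)\le\PP_{\lambda'}\bigl(S\le(2\delta)^p\bigr)\le\frac{8\delta}{\eps-o(1)} .
\end{equation}

\paragraph{The test.}
For any matrix $Y'$, the random variable
\[
\hat\mu(Y'):=A(N_\rho(Y'))-\sum_{j=1}^Jc_j\,A(N_{r_j}(Y'))
\]
has mean $\mu(Y')$ and absolute value at most $K$. On input $Y$, the test does the following.
\begin{enumerate}
\item Draw $Y'=N_\rho(Y)$, and multiply together $p$ independent evaluations of $\hat\mu$ at this $Y'$.
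\item Perform the first step $m:=\lceil K^{2p}\delta^{-2p-1}\rceil$ times independently, and let $\hat S$ be the average result.
\item Output $1$ if and only if $\hat S>2\delta^p$.
\end{enumerate}
Given $Y$, each product has mean $S(Y)$ and absolute value at most $K^p$. By Chebyshev's inequality, $|\hat S-S(Y)|<\delta^p$ except with probability at most $\delta$. In view of~\eqref{eq:separate}, both error probabilities are $O(\delta)=o(1)$.

The test makes $mp(J+1)=\delta^{-O(1)}=(\log n)^{O(1)}$ calls to $A$. Each call, including the preparation of its input, takes time $O(T+n^2)$. Everything else in the test is determined by $n,\lambda,\lambda',\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:roc}, $\PP_\lambda(A=1)-\PR_\lambda(A=1)\ge\eps/2$ for all large $n$. Apply Theorem~\ref{thm:compare} with $\eps/2$ in place of $\eps$.
\end{proof}

\begin{remark}
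We used only two properties of $\delta$: it tends to $0$, and $\delta^{-O(1)}n^{-1/12}$ tends to $0$. So the number of calls to $A$ can be made to grow arbitrarily slowly. Alternatively, $\delta=n^{-c}$ for a small constant $c>0$ gives errors $n^{-\Omega(1)}$ with polynomially many calls.
\end{remark}

\appendix

\section{Agreement of the Priors at Small SNR}\label{app:small}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $x,x'$ be independent vectors, each drawn either from $\pi^{\otimes n}$ or uniformly from $\{\pm1\}^n$, and let $\xi:=\sqrt n\,\langle\bar x,\bar x'\rangle$. By~\eqref{eq:second}, each of $\EE_\QQ[L_t^2]$, $\EE_\QQ[L_tL^\pm_t]$ and $\EE_\QQ[(L^\pm_t)^2]$ equals $\EE\,e^{t^2\xi^2/2}$ for one such choice of laws. Expanding $\|L_t-L_t^\pm\|_2^2$, we see that it suffices to prove in each case that
\begin{equation}\label{eq:mgf}
\EE\,e^{t^2\xi^2/2}=\EE\,e^{t^2G^2/2}+O(n^{-1/6})\qquad\text{uniformly over }t\in[0,t_0].
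\end{equation}

Put $V:=\langle x,x'\rangle/\sqrt n$ and $D:=\|x\|\|x'\|/n$, so that $\xi=V/D$ when $D>0$. The products $x_ix_i'$ are i.i.d.\ and bounded, with mean $0$ and variance $1$. By Hoeffding's inequality there is $c=c(\pi)\in(0,1/2]$ with $\Pr(|V|>s/2)\le2e^{-cs^2}$ and $\Pr(D<1/2)\le2e^{-cn}$. As $|\xi|\le\sqrt n$, it follows that
\[
\Pr(|\xi|>s)\le4e^{-cs^2}\qquad\text{for all }s\ge0.
\]
The same bound holds for $G$. So the difference $\psi(s):=\Pr(|\xi|>s)-\Pr(|G|>s)$ satisfies $|\psi(s)|\le4e^{-cs^2}$.

By the Berry--Esseen inequality, the distribution function of $V$ is uniformly within $O(n^{-1/2})$ of $\Phi$. By Chebyshev's inequality for $\|x\|^2$ and $\|x'\|^2$, we have $|D-1|\le n^{-1/3}$ except with probability $O(n^{-1/3})$. Since $s\Phi'(s)$ is bounded, these two facts give $\sup_s|\psi(s)|=O(n^{-1/3})$.

The geometric mean of our two bounds is $|\psi(s)|=O(n^{-1/6}e^{-cs^2/2})$. For $t\le t_0:=\sqrt{c/2}$ we conclude that
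\[
\bigl|\EE\,e^{t^2\xi^2/2}-\EE\,e^{t^2G^2/2}\bigr|
=\Bigl|\int_0^\infty t^2s\,e^{t^2s^2/2}\,\psi(s)\,ds\Bigr|
\le O(n^{-1/6})\int_0^\infty s\,e^{-cs^2/4}\,ds,
\]
which proves~\eqref{eq:mgf}.
\end{proof}

\section{Transfer Between Spikes}\label{app:transfer}

Following~\cite{NW}, we compare the fixed spike $x$ with a random rearrangement of $y$ that stays close to $x$. Implied constants in this appendix depend only on $\pi$.

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $z$ be any random rearrangement of the entries of $y$, and let $z'$ be an independent copy of $z$. Since $B$ is invariant, $\PP_{t,y}(B)=\EE_z\PP_{t,z}(B)$. Translate by $t\bar x\bar x^\top$, so that $\PP_{t,x}$ becomes $\QQ$. Then Cauchy--Schwarz and~\eqref{eq:second} give
\begin{equation}\label{eq:cs}
\PP_{t,y}(B)^2\le\PP_{t,x}(B)\cdot\EE\,e^{nt^2\Gamma/2},
\qquad
\Gamma:=\bigl\langle\bar z\bar z^\top-\bar x\bar x^\top,\ \bar z'(\bar z')^\top-\bar x\bar x^\top\bigr\rangle .
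\end{equation}
Put $\beta:=b(x)+b(y)$. It suffices to choose $z$ so that $\EE\,e^{nt^2\Gamma/2}\le e^{O(\beta^2)}$.

Let $\kappa:=\frac12\min_{s\in\cS}\pi(s)$. We always have $\Gamma\le2$, so any choice of $z$ works if $\beta>\kappa\sqrt n$. Assume from now on that $\beta\le\kappa\sqrt n$. Then each symbol of $\cS$ occurs at least $\kappa n$ times in $x$ and in $y$. In particular, $\|x\|^2$ and $\|y\|^2$ are at least $\kappa n$.

\paragraph{Choosing $z$.}
Pair the symbols that $x$ has in excess of $y$ with those that it lacks. This gives a list of substitutions $s_1\to s_1',\dots,s_k\to s_k'$ that turns $x$ into a rearrangement of $y$, where
\[
k=\tfrac12\sum_{s\in\cS}|n_s(x)-n_s(y)|\le\beta\sqrt n\le\kappa n .
\]
If $k=0$, take $z=x$, so that $\Gamma=0$. Otherwise fix disjoint blocks $I_1,\dots,I_k\subseteq\{1,\dots,n\}$, each of size $\lfloor\kappa n/k\rfloor\ge\kappa n/(2k)$, such that $x$ equals $s_\ell$ throughout $I_\ell$. Such blocks exist because their total size is at most $\kappa n$. Form $z$ from $x$ by making the $\ell$th substitution at a uniformly random position of $I_\ell$, independently for each $\ell$.

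Let $H$ be the number of blocks in which $z$ and $z'$ use the same position. Then $H$ is binomial, with $\EE H\le2k^2/(\kappa n)=O(\beta^2)$.

\paragraph{Bounding $\Gamma$.}
The differences $u:=z-x$ and $u':=z'-x$ satisfy
\[
\|u\|^2=O(k),\qquad\langle u,u'\rangle=O(H),\qquad\langle x,u\rangle=\langle x,u'\rangle=O(k).
\]
Since also $\|z\|=\|z'\|=\|y\|$, we can write $\bar z=a\bar x+v$ and $\bar z'=a\bar x+v'$ with the same coefficient $a$. Here $v$ and $v'$ are the projections of $u/\|y\|$ and $u'/\|y\|$ onto $x^\perp$. Therefore
\[
1-a^2=\|v\|^2=\|v'\|^2=O\Bigl(\frac kn\Bigr),
\qquad
\langle v,v'\rangle=\frac{\langle u,u'\rangle-\langle\bar x,u\rangle^2}{\|y\|^2}=O\Bigl(\frac Hn+\frac{k^2}{n^2}\Bigr).
\]
Expanding the inner product in~\eqref{eq:cs},
\[
\Gamma=\bigl(a^2+\langle v,v'\rangle\bigr)^2-2a^2+1
=(1-a^2)^2+2a^2\langle v,v'\rangle+\langle v,v'\rangle^2
\le\|v\|^4+3|\langle v,v'\rangle| .
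\]
As $k^2/n\le\beta^2$, we get $nt^2\Gamma/2\le C_1(\beta^2+H)$ for a constant $C_1=C_1(\pi)$. A binomial variable satisfies $\EE\,e^{C_1H}\le\exp(e^{C_1}\EE H)$. Hence $\EE\,e^{nt^2\Gamma/2}\le e^{O(\beta^2)}$, as required.
\end{proof}

\phantomsection
\addcontentsline{toc}{section}{Disclosure on AI Usage}
\section*{Disclosure on AI Usage}

The argument and the text of this paper were produced by an AI system. The ideas taken from earlier work are identified in the Introduction.

\phantomsection
\end{document}
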